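\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Harvesting Many Species without Extinction:\\ Maximum Sustainable Yield and Near Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study long-run average harvesting of $n$ interacting species in a random environment, under the constraint that no species is lost. Every species may be harvested, and harvesting may be strong enough to destroy the community. Persistence is assumed only for the unharvested system. For the diffusion model we prove that the maximum sustainable yield is a sharp threshold. Every smaller yield is earned by a Lipschitz feedback policy that stops harvesting when a species becomes too rare, while every strategy that earns more drives some species to exponentially small densities. The threshold is the critical constant of a Hamilton-Jacobi-Bellman equation. We then show that the same policies are nearly optimal, among all persistent strategies, under wideband noise. When all species can be harvested, this holds in every dimension for almost all growth rates and harvesting capacities. For the predator-prey model it holds for all parameters. An example shows that exceptional parameters exist. The tightness required by the classical theory is unavailable here. We replace it by a construction that turns each stationary regime of the wideband system into an exact stationary regime of a slightly perturbed diffusion.

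\bigskip
\noindent{\bf Keywords.} Maximum sustainable yield; stochastic persistence; ergodic control; wideband noise; near optimality.

\bigskip
\noindent{\bf Subject Classification.} 60H10, 92D25, 93E20.
\end{abstract}

\section{Introduction}\label{sec:int}
This paper asks how much can be taken indefinitely from a randomly fluctuating community without losing any of its members. For a single stock the constraint takes care of itself, because an extinct stock yields nothing. For several stocks it does not. Matsuda and Abrams \cite{MA} and Legovi\'c, Klanj\v s\v cek and Ge\v cek \cite{LKG} showed for deterministic food webs that maximizing the long-run yield often eliminates species. A predator may starve because its prey is fished, or a species may be removed because it harms a more valuable one. Sustainability has to be imposed as a constraint.

Long-run average harvesting of one species in a random environment is well understood; see \cite{AH,CHS,EMS,HNUW,LLZ}. For interacting species, general strategies have mostly been studied with discounting and without a persistence constraint \cite{HTPY,LO}. The closest work to ours is that of Nguyen and Yin \cite{NY}. They consider a predator-prey system driven by wideband noise and prove that near-optimal policies of the limit diffusion are near optimal for the original system. Only the predator is harvested there, with an efficiency that vanishes at low density, so no strategy can threaten persistence. They propose two further problems: to harvest both species subject to avoiding extinction, and to treat higher dimensions.

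We address both problems for the Kolmogorov system
\begin{equation}\label{model-1}
dX_i^\eps(t)=X_i^\eps(t)\Big[f(X^\eps(t))-H(X^\eps(t))u(t)+\frac1\eps r(\xi^\eps(t))\Big]_i\,dt,\qquad i=1,\dots,n.
\end{equation}
Here $f$ gives the per capita growth rates, $u(t)$ is a vector of harvesting efforts, $H$ is the matrix of harvesting efficiencies, and $\xi^\eps(t)=\xi(t/\eps^2)$ is a rapidly jumping environment. Let $\rho^\eps$ be the largest long-run yield compatible with persistence of all species, and let $\rho^*$ be the same quantity for the limit diffusion. Assuming that the unharvested community meets the usual invasion criterion, we prove the following.
\begin{itemize}
\item The number $\rho^*$ is the critical constant of an HJB equation. It is approached by Lipschitz policies that work for the diffusion and for all small $\eps$ at once. In the diffusion model, exceeding $\rho^*$ by $\delta$ forces some species to decline at an exponential rate at least proportional to $\delta$, along a sequence of times (Theorem \ref{thm1}).
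\item If all species can be harvested, then $\rho^\eps\to\rho^*$ for almost all parameters, for any $n$ (Theorem \ref{thm2}).
\item For a predator and a prey that may both be harvested, $\rho^\eps\to\rho^*$ for all parameters (Theorem \ref{thm3}).
\item There are systems for which $\rho^\eps\not\to\rho^*$ (Proposition \ref{prop4}).
\end{itemize}

The near-optimality theory of Kushner and Runggaldier \cite{KR}, on which \cite{NY} relies, requires tightness of the state uniformly over the competing policies. The ergodic control and robustness results of \cite{ABG,ABP,PY} require either uniform stability or a cost that penalizes instability. In our problem instability means extinction, and extinction may be rewarded. Moreover, persistent policies can keep a species at arbitrarily low densities. Their stationary laws may then converge to the boundary as $\eps\to0$, where a tiny error in a growth rate can decide what is feasible.

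For this reason we do not pass to a weak limit in the proof of Theorem \ref{thm2}. We mollify a stationary law of \eqref{model-1} and correct it to an \emph{exact} stationary law, in the open orthant, of a diffusion whose growth rates are changed uniformly by $O(\eps^{1/3})$. Such a change can be absorbed by a small change of parameters, and monotonicity in the parameters finishes the proof. Trading an approximation error for a perturbation of coefficients is in the spirit of Krylov \cite{Kr}. We also use perturbed test functions \cite{BP,KR}, a minimax argument from persistence theory \cite{GH,SBA}, and the idea of fixing a stabilizing control outside a compact set \cite{ABP}. Critical constants of ergodic HJB equations are studied, for coercive problems, in \cite{BM}.

Section \ref{sec:form} sets up the problem, Section \ref{sec:main} states the results, and Section \ref{sec:pf} proves them. Section \ref{sec:rem} lists what remains open. Three auxiliary lemmas are proved in the appendix.

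\section{Formulation}\label{sec:form}
We use the coordinates $y=\log x\in\R^n$ on $(0,\infty)^n$ and regard functions of $x$ as functions of $y$ without renaming them. The symbol $\nabla$ always refers to $y$. We write $\br y=(1+|y|^2)^{1/2}$, and $B(z,R)$ for a closed ball. Positive constants $C,c$ may change from line to line. Efforts take values in $U=\prod_{j=1}^k[0,M_j]$, where $M_j\ge0$. Put $g(x,u)=f(x)-H(x)u$, and let $\Phi(x,u)$ be the yield per unit time.

\begin{asp}\label{A1}
There are $\ell\in(0,\infty)^n$ and $\gamma>0$ such that the following hold with $\Lambda=1+\ell\cdot x$.
\begin{enumerate}
\item[(i)] $f$ and $H$ are continuous on $\R^n_+$ and locally Lipschitz in $y$, $H$ is bounded, and
$$|f|+|\nabla f|+|\nabla H|\le C\Lambda,\qquad \sum_i\ell_ix_if_i(x)\le C\Lambda-\gamma\Lambda^2 .$$
\item[(ii)] $\Phi:\R^n_+\times\R^k_+\to\R$ is concave in $u$. For $u,u'$ in bounded sets, $|\Phi|\le C\Lambda$ and
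$$|\Phi(x,u)-\Phi(x',u')|\le C(1+|x|+|x'|)(|x-x'|+|u-u'|).$$
\end{enumerate}
\end{asp}

This covers self-limited Lotka-Volterra competition models and food chains, with linear or saturated yields. The sets $D_K=\{y:\Lambda\le K\}$ are convex, all derivatives of $\log\Lambda$ are bounded, and
\begin{equation}\label{e-basic}
\Lambda(y+z)\le e^{|z|}\Lambda(y),\qquad g\cdot\nabla\log\Lambda\le C-\gamma\Lambda .
\end{equation}

As in \cite{NY}, $\xi$ is a pure jump Feller process on a compact metric space $\Sc$, with bounded generator $Q$ and semigroup $P_t$. It is uniformly geometrically ergodic with invariant law $\bar P$. The operator $\mathcal K\phi=\int_0^\infty(P_t\phi-\bar P\phi)dt$ acts on $C(\Sc)$, and $Q\mathcal K\phi=\bar P\phi-\phi$. We assume that $r:\Sc\to\R^n$ is continuous with $\bar Pr=0$. Put $\psi=\mathcal Kr$, and assume that $A=\bar P(r\otimes\psi+\psi\otimes r)$ is positive definite. The limit of $Y^\eps=\log X^\eps$ is the controlled diffusion
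\begin{equation}\label{model-2}
dY(t)=g(Y(t),u(t))\,dt+A^{1/2}dW(t),\qquad X=e^Y,
\end{equation}
which we regard as the case $\eps=0$. The generators are
$$\op^\eps_u=\eps^{-2}Q+\big(\eps^{-1}r(w)+g(y,u)\big)\cdot\nabla,\qquad
\op_u=\op^0_u=\tfrac12A:\nabla^2+g(y,u)\cdot\nabla .$$

An \emph{admissible strategy} is a $U$-valued process, progressively measurable for a filtration with respect to which $\xi^\eps$ is Markov (or $W$ is a Brownian motion). Initial states lie in the open orthant. The average yield is
$$J_T=\frac1T\int_0^T\Phi(X^\eps(t),u(t))\,dt .$$
A trajectory is \emph{persistent} if its empirical measures $T^{-1}\int_0^T\delta_{X^\eps(t)}dt$, $T\ge1$, are tight in $(0,\infty)^n$. The \emph{maximum sustainable yield} $\rho^\eps$ is the least $\rho$ such that, for every initial state and every admissible strategy,
$$\limsup_{T\to\infty}J_T\le\rho\quad\text{a.s. on the event that the trajectory is persistent.}$$
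We write $\rho^*=\rho^0$.

For $\delta\ge0$, let $\G(\delta)$ be the set of probability measures $\pi$ on triples $(y,u,d)\in\R^n\times U\times B(0,\delta)$ such that
\begin{equation}\label{e-stat}
\int(\op_u\phi+d\cdot\nabla\phi)\,d\pi=0\qquad\text{for all }\phi\in C_c^\infty(\R^n).
\end{equation}
These are the stationary regimes, with all species present, of diffusions whose growth rates are perturbed by at most $\delta$. Put $\varrho(\delta)=\sup_{\pi\in\G(\delta)}\int\Phi\,d\pi$, with $\sup\emptyset=-\infty$.

If $\phi$ is smooth and compactly supported as a function of $x\in\R^n$, then $\op_u\phi$ extends continuously to $\R^n_+$. A \emph{boundary measure} is a probability measure $\mu$ on $\partial\R^n_+\times U$ with $\int\op_u\phi\,d\mu=0$ for all such $\phi$. Its vector of invasion rates is $\lambda(\mu)=\int g\,d\mu$. We call $\mu$ \emph{neutral} if $\lambda(\mu)=0$, and we let $\rho_\partial$ be the supremum of $\int\Phi\,d\mu$ over neutral boundary measures.

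\begin{asp}\label{A2}
There is $\mathbf p\in(0,\infty)^n$ such that $\mathbf p\cdot\lambda(\mu)>0$ for every boundary measure $\mu$ carried by $\{u=0\}$.
\end{asp}

If $f$ is locally Lipschitz in $x$, these measures are the invariant laws of the unharvested diffusion on the boundary, by Echeverr\'{\i}a's theorem \cite[Theorem 4.9.17]{EK}. Assumption \ref{A2} is then the standard invasion criterion of \cite{Be,HN,SBA}. For Volterra-Lyapunov stable Lotka-Volterra systems it amounts to $f$ having a positive zero \cite{RO}. Nothing is assumed about persistence under harvesting.

\section{Main Results}\label{sec:main}
Write $\Hc[V]=\max_{u\in U}\{\op_uV+\Phi(\cdot,u)\}$.

\begin{thm}\label{thm1}
Under Assumptions \ref{A1} and \ref{A2}, $\rho^*$ is finite and equals $\varrho(0)$. Moreover:
\begin{enumerate}
\item[(i)] The equation $\Hc[V]=\rho^*$ has a solution $V\in C^2(\R^n)$ with $V\ge-C\br y$. If $\rho<\rho^*$, no $C^2$ function with a lower bound of this form satisfies $\Hc[V]\le\rho$.
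\item[(ii)] For each $\delta>0$ there are $\eps_\delta>0$ and a Lipschitz map $v^\delta:(0,\infty)^n\to U$, vanishing outside a compact set, with the following property. For every $\eps\in[0,\eps_\delta]$ and every initial state, the trajectory under $u(t)=v^\delta(X^\eps(t))$ is a.s. persistent and
$$\liminf_{T\to\infty}J_T\ge\rho^*-\delta\quad\text{a.s.}$$
\item[(iii)] There is a constant $C$ such that every admissible strategy for \eqref{model-2} satisfies
$$\liminf_{T\to\infty}\Big(J_T-\frac CT\max_i\log^-X_i(T)\Big)\le\rho^*\quad\text{a.s.}$$
In particular, a.s. on $\{\liminf_TJ_T\ge\rho^*+\delta\}$, some species has $\liminf_TT^{-1}\log X_i(T)\le-\delta/C$.
\end{enumerate}
\end{thm}

Part (ii) gives $\liminf_{\eps\to0}\rho^\eps\ge\rho^*$. Whenever $\rho^\eps\to\rho^*$, it also shows that $v^\delta$ is $2\delta$-optimal for \eqref{model-1} for all small $\eps$. The competitors include all strategies that observe the environment and remember the past. The next theorem is our main result.

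\begin{thm}\label{thm2}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for all small $\eps>0$,
$$\rho^\eps\le\varrho(C\eps^{1/3})+C\eps^{1/3}.$$
\item[(ii)] Suppose that $H(x)$ has a right inverse bounded uniformly in $x$, as when $H=I$. Replace $f$ by $f+Ha$, where $a\in\R^k$. For Lebesgue almost every $(a,M)\in\R^k\times\R^k_+$ at which Assumption \ref{A2} holds,
$$\lim_{\eps\to0}\rho^\eps=\rho^*\qquad\text{and}\qquad\rho^\eps\le\rho^*+O(\eps^{1/3}).$$
\end{enumerate}
\end{thm}

For $H=I$, the parameters $a$ and $M$ are the intrinsic growth rates and the harvesting capacities. No exceptional set is needed for the predator-prey model
\begin{equation}\label{model-3}
f(x)=\big(a_1-b_1x_1-c_1x_2,\ -a_2+c_2x_1-b_2x_2\big),\qquad H(x)=\mathrm{diag}\big(h_1(x_1),h_2(x_2)\big).
\end{equation}
Here the coefficients are positive, $a_1c_2>a_2b_1$, and $h_1,h_2:\R_+\to[0,1]$ are Lipschitz and nondecreasing.

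\begin{thm}\label{thm3}
\begin{enumerate}
\item[(i)] Under Assumptions \ref{A1} and \ref{A2}, $\limsup_{\eps\to0}\rho^\eps\le\max(\rho^*,\rho_\partial)$. If $\rho_\partial<\rho^*$, then some Markov policy for \eqref{model-2} is a.s. persistent and has $J_T\to\rho^*$ a.s.
\item[(ii)] For \eqref{model-3}, with any $M$ and any $\Phi$ as in Assumption \ref{A1}, both assumptions hold and $\rho_\partial\le\rho^*$. Hence $\rho^\eps\to\rho^*$. Either $\rho^*$ is attained by a persistent Markov policy, or $\rho^*=\rho_\partial$.
\end{enumerate}
\end{thm}

In (ii), $\rho_\partial$ is the value of a one-species problem: harvest the prey so that a rare predator exactly breaks even. The model of \cite{NY} is the case $M_1=0$, $h_2(0)=0$, which has no neutral boundary measure.

The constraint can be expensive. In \eqref{model-3}, take $H=I$, $\Phi=u_1x_1$ and $M_1\ge a_1/2$. Put $\bar a_1=a_1+A_{11}/2$, and suppose that $m_0:=a_2/c_2>\bar a_1/(2b_1)$. For $\pi\in\G(0)$, the test function $y_2$ gives $\int x_1d\pi\ge m_0$, and the test function $x_1$ gives $\int\Phi\,d\pi\le\int x_1(\bar a_1-b_1x_1)d\pi$ (see Lemma \ref{lm1}). Thus $\rho^*\le m_0(\bar a_1-b_1m_0)$. This is arbitrarily small when $A_{11}$ and $a_1/b_1-m_0$ are small. By contrast, the constant effort $u_1=a_1/2$ earns $a_1^2/(4b_1)$ and starves the predator.

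\begin{prop}\label{prop4}
There is a system with $n=2$ and $H=I$ that satisfies Assumptions \ref{A1} and \ref{A2} and has $\limsup_{\eps\to0}\rho^\eps>\rho^*$.
\end{prop}

\section{Proofs of Results}\label{sec:pf}
Besides the $W^{2,q}$, Schauder and Harnack estimates of \cite[Chapters 6 and 9]{GT}, we use three known facts. Let $\op=\frac12A:\nabla^2+\beta\cdot\nabla$ with $\beta$ measurable and locally bounded.
\begin{enumerate}
\item[(F1)] Let $\chi$ be bounded and measurable. If a finite nonnegative measure on an open ball annihilates $\op\phi-\chi\phi$ for all test functions $\phi$, then it has a continuous density. On the concentric ball of half the radius, the supremum of the density is at most $C$ times its infimum. Here $C$ depends only on $A$, the radius, and bounds for $\beta$ and $\chi$ on the ball. See \cite{BKR} and \cite[Theorem 8.20]{GT}.
\item[(F2)] If the diffusion generated by $\op$ does not explode and a probability measure annihilates $\op\phi$ for all $\phi\in C_c^\infty$, then this measure is the unique invariant law. The ergodic theorem then holds from every initial point. See \cite[Chapter 5]{BKRS} and \cite[Section 2.6]{ABG}.
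\item[(F3)] On a ball, the equation $\Hc[V]=\rho$ with smooth boundary data has a unique solution that is $C^2$ up to the boundary. See \cite[Section 3.5]{ABG} and \cite[Chapters 6 and 15]{GT}.
\end{enumerate}

For $\phi\in C^3(\R^n)$, put $\Theta=\mathcal K(r\otimes\psi)$ and $\phi^\eps=\phi+\eps\psi(w)\cdot\nabla\phi+\eps^2\Theta(w):\nabla^2\phi$. Since $Q\psi=-r$ and $Q\Theta=\bar P(r\otimes\psi)-r\otimes\psi$,
\begin{equation}\label{e-pert}
\op^\eps_u\phi^\eps=\op_u\phi+\eps\big(T_2:\nabla^2\phi+T_3:\nabla^3\phi\big),\qquad |T_2|+|T_3|\le C\Lambda,
\end{equation}
where $T_2=g\otimes\psi$ and $T_3=(r+\eps g)\otimes\Theta$.

By \eqref{e-basic}, there is $C_0$ such that every solution of \eqref{model-1} with $0<\eps\le1$ eventually stays in $D_{C_0/\eps}$. Let $\G^\eps$ be the set of probability measures $\pi$ on $D_{C_0/\eps}\times\Sc\times U$ such that $\int\op^\eps_uF\,d\pi=0$ for every compactly supported continuous $F(y,w)$ with continuous $\nabla F$. By a cutoff in $y$, this identity extends to $F=\phi^\eps$ whenever the first three derivatives of $\phi$ are bounded on $D_{C_0/\eps}$.

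The next three lemmas are proved in the appendix.

\begin{lm}\label{lm1}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item[(a)] Every moment of $\Lambda$ is bounded uniformly over $\G(1)$ and over boundary measures. For $\pi\in\G(1)$, \eqref{e-stat} holds for all $\phi\in C^2$ with bounded first and second derivatives.
\item[(b)] Let $\pi\in\G(0)$, and let $F\in C^2$ satisfy $F\ge-C\br y$ and $\op_uF\le\zeta(y,u)$, where $\int\zeta^+d\pi<\infty$. Then $\int\zeta\,d\pi\ge0$.
\end{enumerate}
\end{lm}

\begin{lm}\label{lm2}
Let Assumption \ref{A1} hold. Under every admissible strategy for \eqref{model-2}, a.s.
$$\Lambda(Y(T))=O(T)\qquad\text{and}\qquad\limsup_{T\to\infty}\frac1T\int_0^T\Lambda^2(Y(t))dt\le C .$$
Moreover, $\rho^*\le\varrho(0)$, and $\rho^\eps\le\sup_{\pi\in\G^\eps}\int\Phi\,d\pi$ for $0<\eps\le1$.
\end{lm}

\begin{lm}\label{lm3}
Under Assumptions \ref{A1} and \ref{A2}, there are a ball $B_0$ centered at $0$ and a smooth function $\Upsilon$, whose derivatives of each positive order are bounded, such that
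$$c\br y\le\Upsilon\le C\br y\quad\text{on }\R^n,\qquad\op_0\Upsilon\le-\Lambda\quad\text{outside }B_0 .$$
Here $\op_0$ is $\op_u$ with $u=0$.
\end{lm}

\subsection{Proof of Theorem \ref{thm1}}

\emph{Step 1: a solution of the HJB equation.}
By \eqref{e-basic}, there are $\kappa_0,\bar\rho>0$ with $\Hc[\kappa_0\log\Lambda]\le\bar\rho$. By Lemma \ref{lm3}, there is $\kappa>0$ such that
\begin{equation}\label{e-kappa}
-\kappa\op_0\Upsilon+\Phi(\cdot,0)\ge\bar\rho+\Lambda\quad\text{outside }B_0 .
\end{equation}
The same inequality holds with $2\kappa$ in place of $\kappa$.

For large $R$, solve $\Hc[V]=\rho$ in $B_R=B(0,R)$ with $V=-2\kappa\Upsilon$ on $\partial B_R$. The difference of two such solutions solves a linear equation with bounded drift. Hence $V(0)$ is a Lipschitz function of $\rho$ with slope bounded above by a negative constant. So there is $\rho_R$ whose solution $V_R$ satisfies $V_R(0)=-2\kappa\Upsilon(0)$.

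For large $R$, the function $V_R-\kappa_0\log\Lambda$ is larger at $0$ than on $\partial B_R$. At an interior maximum we get $\rho_R\le\bar\rho$. The function $Z_R=V_R+2\kappa\Upsilon$ vanishes at $0$ and on $\partial B_R$, so it attains its minimum at an interior point $y_R$. There $\rho_R\ge\Hc[-2\kappa\Upsilon](y_R)$. By \eqref{e-kappa}, $y_R\in B_0$, and therefore $\rho_R\ge-C$.

Choosing a measurable maximizer in $\Hc[V_R]$, we see that $Z_R-Z_R(y_R)$ solves a linear equation whose drift and right-hand side are locally bounded uniformly in $R$. This function is nonnegative and vanishes at a point of $B_0$. By Harnack's inequality it is locally bounded uniformly in $R$. Its value at $0$ is $-Z_R(y_R)$, so $Z_R\ge-C$. By the $W^{2,q}$ and Schauder estimates, along a sequence $R\to\infty$ we have $\rho_R\to\rho_\infty$ and $V_R\to V$ in $C^2_{\rm loc}$, where
\begin{equation}\label{e-V}
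\Hc[V]=\rho_\infty,\qquad V\ge-2\kappa\Upsilon-C .
\end{equation}

\emph{Step 2: a policy that nearly earns $\rho_\infty$.}
Let $\delta\in(0,1)$. Put $\Psi_0=-\kappa\Upsilon-C'$, with $C'$ so large that $V_R>\Psi_0+2$ on $B_0$ for all large $R$. Fix $R$ with $\rho_R\ge\rho_\infty-\delta$ and $V_R<\Psi_0-2$ on $\partial B_R$. Approximate $V_R$ in $C^2(B_R)$ by a smooth function $\Psi_1$ with $|\Psi_1-V_R|<1$. Since $u\mapsto\op_u\Psi_1+\Phi(\cdot,u)$ is concave, a partition of unity gives a Lipschitz map $v_1:B_R\to U$ with
$$\op_{v_1}\Psi_1+\Phi(\cdot,v_1)\ge\rho_R-\delta .$$

We glue $\Psi_0$ and $\Psi_1$ by a smoothed maximum. Let $\vartheta$ be a smooth convex function with $\vartheta(s)=0$ for $s\le-1$, $\vartheta(s)=s$ for $s\ge1$, and $\vartheta''\ge\vartheta'(1-\vartheta')$. One may take $\vartheta'(s)=(1+e^{-s/(1-s^2)})^{-1}$ on $(-1,1)$. On $B_R$, define
$$\Psi=\Psi_0+\delta\,\vartheta\Big(\frac{\Psi_1-\Psi_0}\delta\Big),\qquad\theta=\vartheta'\Big(\frac{\Psi_1-\Psi_0}\delta\Big),\qquad v=\theta v_1 .$$
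Then $\theta=1$ on $B_0$ and $\theta=0$ near $\partial B_R$. Outside $B_R$, set $\Psi=\Psi_0$ and $v=0$.

Let $q=\nabla\Psi_1-\nabla\Psi_0$. Since $g$ is affine and $\Phi$ is concave in $u$, on $B_R$ we have
\begin{align*}
\op_v\Psi+\Phi(\cdot,v)\ge{}&\theta\big[\op_{v_1}\Psi_1+\Phi(\cdot,v_1)\big]+(1-\theta)\big[\op_0\Psi_0+\Phi(\cdot,0)\big]\\
&+\theta(1-\theta)\Big[\frac{q\cdot Aq}{2\delta}+(Hv_1)\cdot q\Big].
\end{align*}
The second bracket is at least $\bar\rho\ge\rho_R$ wherever $\theta<1$. The third is at least $-C\delta$, with $C$ independent of $R$ and $\delta$. Outside $B_R$, the left-hand side is at least $\bar\rho+\Lambda$ by \eqref{e-kappa}. The derivatives of $\Psi$ are bounded, so \eqref{e-pert} gives, for all small $\eps\ge0$,
$$\op^\eps_v\Psi^\eps+\Phi(\cdot,v)\ge\rho_\infty-C\delta\quad\text{everywhere.}$$
The function $\Psi^\eps$ is bounded above. Its Dynkin martingale has predictable quadratic variation $O(T)$, so it is $o(T)$ a.s. Hence $\liminf_TJ_T\ge\rho_\infty-C\delta$ a.s.

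To prove persistence, let $F=e^{s\Upsilon}$ with $s>0$ small. Since $v=0$ outside a compact set, Lemma \ref{lm3} and \eqref{e-pert} give $\op^\eps_vF^\eps\le C-cF$ and $F/2\le F^\eps\le2F$ for small $\eps$. The same holds for $F^2$, so $\sup_t\E F^2(Y^\eps(t))<\infty$. The Dynkin martingale of $F^\eps$ then has second moment $O(T)$ and is $o(T)$ a.s. It follows that
$$\limsup_{T\to\infty}\frac1T\int_0^TF(Y^\eps(t))dt\le C\quad\text{a.s.}$$
Thus the trajectory is persistent. In particular, $\rho^*\ge\rho_\infty$.

\emph{Step 3: conclusion.}
If $\Hc[\tilde V]\le\rho$ and $\tilde V\ge-C\br y$, then Lemma \ref{lm1}(b) with $\zeta=\rho-\Phi$ gives $\varrho(0)\le\rho$. Together with Lemma \ref{lm2} and \eqref{e-V}, this yields $\rho_\infty\le\rho^*\le\varrho(0)\le\rho_\infty$. Parts (i) and (ii) follow.

For any admissible strategy, It\^o's formula and \eqref{e-V} give
$$T(J_T-\rho^*)-C\br{Y(T)}\le V(Y(0))+N_T,$$
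where $N$ is a continuous local martingale. Such a process is a time-changed Brownian motion, so $\liminf_TN_T<\infty$ a.s. Also $\log^+X_i(T)=o(T)$ by Lemma \ref{lm2}. This proves (iii). \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $\pi\in\G^\eps$ and $\tau=\eps^{1/3}$. By Lemma \ref{lm2}, part (i) follows if we construct a measure in $\G(C\tau)$ whose yield is at least $\int\Phi\,d\pi-C\tau$. Below, $\eps$ is small, and neither the constants nor the required smallness of $\eps$ depend on $\pi$. For $B\subset\R^n$, we write $\pi(B)$ for the measure of $\{y\in B\}$.

\emph{Step 1: two estimates for $\pi$.}
First, for all $N,m\ge0$ there are $K_0$ and $C$ such that
\begin{equation}\label{e-weight}
\int e^{-N\br{y-z}}\Lambda^m\,d\pi\le C\int_{D_{K_0}}e^{-N\br{y-z}}\,d\pi\qquad\text{for all }z\in\R^n .
\end{equation}
Indeed, we may assume that $m$ is large. For $F=e^{-N\br{y-z}}\Lambda^m$, \eqref{e-basic} and \eqref{e-pert} give
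$$\op^\eps_uF^\eps\le\big(C_{m,N}-(\gamma m-CN-\eps C_{m,N})\Lambda\big)F\le(C_{m,N}-\Lambda)F .$$
Integrating against $\pi$ gives \eqref{e-weight} with $K_0=C_{m,N}+1$. Taking $N=0$ shows that each moment of $\Lambda$ is bounded.

Second, for each $K$ and all $\eps$ small depending on $K$,
\begin{equation}\label{e-double}
\pi(B(z,\tau))\le C\,\pi(B(z,\tau/2))\qquad\text{for all }z\in D_K .
\end{equation}
To see this, let $\phi(y)=\exp(-\kappa|y-z|^2/\tau^2)$, where $\kappa$ is large depending only on $A$. Then $\frac12A:\nabla^2\phi\ge\phi/\tau^2$ outside $B(z,\tau/2)$. On $B(z,3\tau)$, the other terms in \eqref{e-pert} are $O(1/\tau)$. Hence $\op_u^\eps\phi^\eps\ge c/\tau^2$ on $B(z,3\tau)\setminus B(z,\tau/2)$, and $\op^\eps_u\phi^\eps\ge-C/\tau^2$ on $B(z,\tau/2)$.

Fix $e^{-9\kappa}<s_1<s_2<e^{-\kappa}$. Take a smooth convex function $\vartheta$ with $\vartheta=0$ on $(-\infty,s_1]$ and $\vartheta'=1$ on $[s_2,\infty)$. Since $|\phi^\eps-\phi|\le C\eps/\tau$, the function $\vartheta(\phi^\eps)$ is supported in $B(z,3\tau)$, and $\vartheta'(\phi^\eps)=1$ on $B(z,\tau)$. Convexity gives $Q\vartheta(\phi^\eps)\ge\vartheta'(\phi^\eps)Q\phi^\eps$. Therefore
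$$0=\int\op_u^\eps\vartheta(\phi^\eps)\,d\pi\ge\int\vartheta'(\phi^\eps)\op^\eps_u\phi^\eps d\pi\ge\frac{c\,\pi(B(z,\tau)\setminus B(z,\tau/2))-C\pi(B(z,\tau/2))}{\tau^2},$$
which proves \eqref{e-double}.

\emph{Step 2: mollification.}
Let $\eta$ be a smooth even probability density, supported in $B(0,1)$ and positive on $B(0,1/2)$. Put $\eta_\tau=\tau^{-n}\eta(\cdot/\tau)$. Define $p$ and $v:\R^n\to U$ by
$$p(y)=\int\eta_\tau(y-y')\,d\pi(y',w,u),\qquad v(y)p(y)=\int u\,\eta_\tau(y-y')\,d\pi(y',w,u),$$
with $v=0$ where $p=0$. By Jensen's inequality, Assumption \ref{A1}(ii) and the moment bounds,
\begin{equation}\label{e-yield}
\int\Phi(y,v(y))p(y)\,dy\ge\int\Phi\,d\pi-C\tau .
\end{equation}

For $\phi\in C_c^\infty$, apply \eqref{e-pert} to $\eta_\tau*\phi$ and integrate against $\pi$. Replacing $g(y',u)$ by $g(y,u)$ in the first-order term costs at most $C\tau\Lambda$. In the terms containing $T_2$ and $T_3$, move all derivatives but one onto $\eta_\tau$; this costs a factor $\eps\tau^{-2}=\tau$. We obtain a vector field $\Ec$, independent of $\phi$, such that
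\begin{equation}\label{e-flux}
\int(p\,\op_v\phi+\Ec\cdot\nabla\phi)\,dy=0,\qquad|\Ec(y)|\le C\tau\Lambda(y)\,\tau^{-n}\pi(B(y,\tau)).
\end{equation}

Let $K$ be a large constant, to be fixed in Step 3. Since $p(y)\ge c\tau^{-n}\pi(B(y,\tau/2))$, \eqref{e-double} gives $|\Ec|\le C_K\tau p$ on $D_K$. We absorb this part of the error into the drift. Put $d=\1_{D_K}\Ec/p$, with $d=0$ where $p=0$, and let
$$\op=\op_v+d\cdot\nabla,\qquad\Ec'=\Ec\1_{D_K^c}.$$
For small $\eps$ we have $|d|\le C_K\tau\le1$. Thus the drift of $\op$ is bounded by $C\Lambda$ and satisfies \eqref{e-basic}, with constants independent of $K$. Moreover,
\begin{equation}\label{e-p}
\int(p\,\op\phi+\Ec'\cdot\nabla\phi)\,dy=0 .
\end{equation}

In particular, $p$ satisfies (F1) inside $D_K$. We claim that there is $N_0$, \emph{independent of $K$}, such that for $2\le K'\le K/10$,
\begin{equation}\label{e-harnack}
p(y')\le C_{K'}e^{N_0|y-y'|}p(y)\qquad\text{for }y,y'\in D_{K'} .
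\end{equation}
Indeed, translating both points by $-(\log K')(1,\dots,1)$ moves them within $D_{K'}$ into $D_2$, at the cost of a factor depending only on $K'$. The segment joining the translates lies in the convex set $D_2$. Near $D_2$ the drift is bounded independently of $K$. Chaining (F1) along this segment proves the claim.

The remaining error $\Ec'$ lives at high densities, where it need not be small compared with $p$. The next two steps transport it to moderate densities.

\emph{Step 3: a corrected measure.}
Put $N=2N_0+2$. By \eqref{e-basic}, we can choose $m$ and then $K_1\ge2$ so that $F_z=e^{N\br{y-z}}\Lambda^m$ satisfies $\op F_z\le(K_1-2\Lambda)F_z$ for every $z$. Let
$$G=D_{K_1},\qquad\chi=K_1\1_G,\qquad m'=m+1+N\sqrt n .$$
Take $K_0$ from \eqref{e-weight} for the exponents $N/2$ and $m'+1$, and fix $K=100\max(K_0,K_1)$. All constants are now fixed.

The diffusion $\tilde Y$ generated by $\op$ does not explode, and $(\op-\chi)F_z\le-\Lambda F_z$. Hence the operator
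$$\Rc\zeta(y)=\E_y\int_0^\infty\exp\Big(-\int_0^t\chi(\tilde Y_s)ds\Big)\zeta(\tilde Y_t)\,dt$$
satisfies $\Rc(\Lambda F_z)\le F_z$. Taking $z=y$ gives
\begin{equation}\label{e-R}
\Rc\big(\Lambda e^{N|\cdot-y|}\big)(y)\le C\Lambda(y)^m .
\end{equation}
Since $\Rc1<\infty$, we have $\int_0^\infty\chi(\tilde Y_s)ds=\infty$ a.s., and so $\Rc\chi=1$. Also $\Rc(\op\phi-\chi\phi)=-\phi$ for $\phi\in C_c^\infty$.

If $|\zeta|\le C\Lambda$, then $\Rc\zeta\in W^{2,q}_{\rm loc}$ for all finite $q$, and $(\op-\chi)\Rc\zeta=-\zeta$. The $W^{2,q}$ estimate on the ball $B(y,1/\Lambda(y))$, rescaled to unit size, gives
\begin{equation}\label{e-grad}
|\nabla\Rc\zeta(y)|\le C\Lambda(y)\sup_{B(y,1)}\big(|\Rc\zeta|+|\zeta|\big).
\end{equation}

Define a finite positive measure $\tilde p$ on $\R^n$ by $\int\zeta\,d\tilde p=\int\chi p\,\Rc\zeta\,dy$. Then
\begin{equation}\label{e-tp}
\int\op\phi\,d\tilde p=\int\chi\phi\,d\tilde p-\int\chi\phi\,p\,dy\qquad\text{for }\phi\in C_c^\infty .
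\end{equation}
Both $p$ and $\Ec'$ are bounded and integrable, and they vanish outside $D_{eC_0/\eps}$. On that set $\Rc\zeta$, $\nabla\Rc\zeta$ and the drift are bounded. After mollification and cutoff, we may therefore use $\Rc\zeta$ as a test function in \eqref{e-p}. This gives
\begin{equation}\label{e-key}
\int\zeta\,d\tilde p-\int\zeta\,p\,dy=-\int\Ec'\cdot\nabla\Rc\zeta\,dy\qquad\text{whenever }|\zeta|\le C\Lambda .
\end{equation}
By \eqref{e-flux}, \eqref{e-R} and \eqref{e-grad}, the right-hand side is at most $C\tau\int\Lambda^{m+2}d\pi\le C\tau$ in absolute value. Taking $\zeta=1$ and $\zeta=\Phi(\cdot,v)$, and using \eqref{e-yield}, we find
\begin{equation}\label{e-mass}
|\tilde p(\R^n)-1|\le C\tau,\qquad\int\Phi(\cdot,v)\,d\tilde p\ge\int\Phi\,d\pi-C\tau .
\end{equation}

\emph{Step 4: the corrected measure is stationary for a nearby drift.}
If $\Lambda(y)>K/e$ and $z\in G$, then $y\notin B(z,1)$. So the measure $\Rc(y,\cdot)$ satisfies (F1) on that ball. By \eqref{e-R}, its density at $z$ is at most $C\Lambda(y)^me^{-N|z-y|}$. Combining this with \eqref{e-grad}, for bounded $\zeta$ vanishing outside $G$ we get
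\begin{equation}\label{e-far}
|\nabla\Rc\zeta(y)|\le C\Lambda(y)^{m+1}\int_Ge^{-N|z-y|}|\zeta(z)|\,dz\qquad\text{for }y\notin D_K .
\end{equation}
For $z\in G$, we apply \eqref{e-flux}, \eqref{e-weight} and \eqref{e-harnack} in turn. Since $N/2>N_0$,
\begin{align}
\int|\Ec'(y)|\Lambda(y)^{m'}e^{-N|z-y|/2}dy&\le C\tau\int\Lambda^{m'+1}e^{-N\br{y-z}/2}d\pi\notag\\
&\le C\tau\int_{D_{eK_0}}e^{-N|y-z|/2}p(y)\,dy\le C\tau p(z).\label{e-omega}
\end{align}
By \eqref{e-key}, \eqref{e-far} and \eqref{e-omega}, the density of $\tilde p$ on $G$ differs from $p$ by at most $C\tau p$. In particular, it is at least $p/2$ on $G$.

Now let $\phi\in C_c^\infty$ and $y\notin D_K$, and put $\omega(z)=e^{-N|z-y|}\1_G(z)$. The set $G$ contains the unit ball centered at $y-(1+\log\Lambda(y))(1,\dots,1)$. Hence $\int\omega\ge c\Lambda(y)^{-N\sqrt n}$. Let $\bar\phi$ be the $\omega$-weighted mean of $\phi$. Since $\Rc\chi=1$, we may apply \eqref{e-far} to $\chi(\phi-\bar\phi)$ and obtain
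$$|\nabla\Rc(\chi\phi)(y)|\le C\Lambda(y)^{m'}\iint\omega(z)\omega(z')|\phi(z)-\phi(z')|\,dz\,dz' .$$
For $z,z'\in G$ and $t\in[0,1]$, the point $z_t=(1-t)z+tz'$ lies in $G$, and
$$\omega(z)\omega(z')\le e^{-N|z_t-y|/2}e^{-N|z-z'|/2}.$$
Bound $|\phi(z)-\phi(z')|$ by $|z-z'|\int_0^1|\nabla\phi(z_t)|dt$, and change variables to $(z_t,z'-z)$. The Jacobian is $1$, so
$$|\nabla\Rc(\chi\phi)(y)|\le C\Lambda(y)^{m'}\int_Ge^{-N|z-y|/2}|\nabla\phi(z)|\,dz .$$
Together with \eqref{e-tp}, \eqref{e-key} and \eqref{e-omega}, this yields
$$\Big|\int\op\phi\,d\tilde p\Big|\le C\tau\int_G|\nabla\phi|\,p\,dz\le C\tau\int|\nabla\phi|\,d\tilde p .$$

By the Hahn-Banach theorem in $L^1(\tilde p;\R^n)$, there is a vector field $d'$ with $|d'|\le C\tau$ and $\int(\op\phi+d'\cdot\nabla\phi)\,d\tilde p=0$ for all $\phi\in C_c^\infty$. Normalize $\tilde p$ and take its image under $y\mapsto(y,v(y),d(y)+d'(y))$. This measure belongs to $\G(C\tau)$, and \eqref{e-mass} gives the required yield. Part (i) is proved.

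\emph{Step 5: almost all parameters.}
Write $\G(\delta;a,M)$ and $\varrho(\delta;a,M)$ to display the parameters, so that $g=f+H(a-u)$. We work in a bounded set of parameters, on which the bounds of Lemma \ref{lm1} are uniform.

Suppose that $a'\ge a$ and $M'-a'\ge M-a$ componentwise. The substitution $u'=u+a'-a$ maps $\G(0;a,M)$ into $\G(0;a',M')$ and changes the yield by at most $C|a'-a|$. Choose $C_*$ larger than the absolute values of all these yields, and put $\bar\varrho=\max\{\varrho(0;\cdot,\cdot),-C_*\}$. In the coordinates $(a,M-a)$, the function $\bar\varrho$ plus a large multiple of the sum of the coordinates is nondecreasing in each coordinate. A real function with this property is differentiable almost everywhere \cite{CC}. Hence so is $\bar\varrho$.

Any perturbation with $|d|\le\delta$ can be written as $d=H\tilde d$ with $|\tilde d|\le\kappa\delta$, where $\kappa$ bounds the right inverse of $H$. Let $\mathbf e=(1,\dots,1)\in\R^k$. The substitution $u'=u+\kappa\delta\mathbf e-\tilde d$ shows that
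$$\varrho(\delta;a,M)\le\bar\varrho(a+\kappa\delta\mathbf e,M+2\kappa\delta\mathbf e)+C\delta .$$
At a point of differentiability where Assumption \ref{A2} holds, the right-hand side is $\rho^*+O(\delta)$ by Theorem \ref{thm1}. Part (i) then gives $\rho^\eps\le\rho^*+O(\eps^{1/3})$, and Theorem \ref{thm1}(ii) gives $\liminf_{\eps\to0}\rho^\eps\ge\rho^*$. \qed

\subsection{Proof of Theorem \ref{thm3}}
(i) Let $\pi_j\in\G^{\eps_j}$ with $\eps_j\to0$. By \eqref{e-weight}, the laws of $(x,u)$ have bounded second moments. Along a subsequence they converge to a measure $\mu$ on $\R^n_+\times U$, and the integrals of $\Phi$ and $g$ converge too. Apply \eqref{e-pert} to $\phi=y_i$ and to functions that are smooth and compactly supported in $x$. In the limit,
\begin{equation}\label{e-closed}
\int g\,d\mu=0\qquad\text{and}\qquad\int\op_u\phi\,d\mu=0\ \text{ for all such }\phi .
\end{equation}
Write $\mu=\alpha\mu^\circ+(1-\alpha)\mu^\partial$, separating the interior from the boundary. If $\alpha>0$, then $\mu^\circ\in\G(0)$, and $\mu^\circ$ satisfies \eqref{e-closed} by Lemma \ref{lm1}(a). Hence, if $\alpha<1$, $\mu^\partial$ is a neutral boundary measure. Thus $\int\Phi\,d\mu\le\max(\rho^*,\rho_\partial)$, and Lemma \ref{lm2} gives the first claim.

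The same argument applies to a maximizing sequence in $\G(0)$. If $\rho_\partial<\rho^*$, it forces $\alpha=1$, so the supremum is attained by some $\mu\in\G(0)$. Let $v(y)$ be the conditional mean of $u$ given $y$ under $\mu$. By (F2) and concavity, the Markov policy $v$ is persistent and earns $\rho^*$.

(ii) Assumption \ref{A1} holds with $\ell=(c_2,c_1)$. Let $\mu$ be a boundary measure. Its restriction to either open half-axis is stationary for the corresponding one-dimensional equation. By the cutoff argument of Lemma \ref{lm1}(a), the growth rate of the species that is present has integral zero there. Since $g_2\le-a_2$ when $x_1=0$, the predator axis carries no mass. So
$$\mu=\alpha\nu+(1-\alpha)\mu_0,$$
where $\nu$ lives on $\{x_1>0=x_2\}$ with $\int g_1d\nu=0$, and $\mu_0$ lives on $\{x=0\}$. If $u=0$ under $\mu$, then $\lambda(\nu)=(0,c_2a_1/b_1-a_2)$ and $\lambda(\mu_0)=(a_1,-a_2)$. Hence Assumption \ref{A2} holds for any positive $\mathbf p$ with $p_1a_1>p_2a_2$.

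Now let $\mu$ be neutral. We must show that $\int\Phi\,d\mu\le\rho^*$. First we remove the mass at the origin. If $\alpha<1$, the mean effort $\bar u$ under $\mu_0$ satisfies $h_1(0)\bar u_1=a_1$. Under the constant effort $((1-1/j)\bar u_1,\bar u_2)$, the growth rate of the prey alone equals $a_1/j$ at $0$ and is at most $a_1/j-b_1x_1$. So the prey has a stationary law $\nu_j$ on $(0,\infty)$ with mean at most $a_1/(jb_1)$. Attach the constant effort to $\nu_j$, and put $\mu_j=\alpha\nu+(1-\alpha)\nu_j$. If $\alpha=1$, put $\mu_j=\nu$. By continuity, and concavity in $u$,
\begin{equation}\label{e-muj}
\liminf_{j\to\infty}\int\Phi\,d\mu_j\ge\int\Phi\,d\mu,\qquad\sigma_j:=\int g_2\,d\mu_j\to0 .
\end{equation}

Fix $j$, and let $v(x_1)$ be the conditional mean of $u$ under $\mu_j$. Let $\hat X=e^{\hat Y}$ solve the prey equation with no predator and with feedback $v$. Use the strategy $u(t)=v(\hat X(t))$ in the two-species system \eqref{model-2}, with the same noise and with $X_1(0)=\hat X(0)$. By (F2), a.s. $\hat Y(t)=o(t)$, the time average of $g_2((\hat X,0),u)$ tends to $\sigma_j$, and that of $\Phi((\hat X,0),u)$ tends to a limit no smaller than $\int\Phi\,d\mu_j$.

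The difference $\Delta=\hat Y-Y_1$ satisfies
$$\Delta'=-b_1(\hat X-X_1)-\big(h_1(\hat X)-h_1(X_1)\big)u_1+c_1X_2,\qquad\Delta(0)=0 .$$
Hence $\Delta\ge0$. With $I(t)=\int_0^tX_2\,ds$, it follows that
$$\Delta(t)+b_1\int_0^t(\hat X-X_1)\,ds\le c_1I(t).$$
Moreover,
$$Y_2(t)=\sigma_jt+o(t)-\int_0^t\Big[c_2(\hat X-X_1)+b_2X_2+\big(h_2(X_2)-h_2(0)\big)u_2\Big]ds .$$
The last integral lies between $b_2I(t)$ and $CI(t)$. Thus $I'e^{b_2I}\le e^{\sigma_jt+o(t)}$, which gives $b_2I(t)\le|\sigma_j|t+o(t)$. Consequently,
$$|Y(t)|+\int_0^t(\hat X-X_1+X_2)\,ds\le C|\sigma_j|t+o(t).$$

By Assumption \ref{A1}(ii),
$$|\Phi(X,u)-\Phi((\hat X,0),u)|\le C(1+\hat X+X_2)(\hat X-X_1+X_2)^{1/2}.$$
The Cauchy-Schwarz inequality and the moment bounds of Lemmas \ref{lm1} and \ref{lm2} now give
$$\liminf_{T\to\infty}J_T\ge\int\Phi\,d\mu_j-C|\sigma_j|^{1/2},$$
with $C$ independent of $j$. On the other hand, Theorem \ref{thm1}(iii) gives $\liminf_TJ_T\le\rho^*+C|\sigma_j|$. Letting $j\to\infty$ and using \eqref{e-muj}, we obtain $\rho_\partial\le\rho^*$. The remaining claims follow from (i) and Theorem \ref{thm1}(ii). \qed

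\subsection{Proof of Proposition \ref{prop4}}
Let $\xi=(\xi_1,\xi_2)$ consist of two independent chains on $\{-1,1\}$, each jumping at rate $1$, and let $r(w)=w$. Then $A=I$. Species 1 is logistic, with $f_1=1-x_1$, and is not harvested. For $0<\eps<1$ and a two-sided stationary environment, its equation has the stationary ergodic solution
$$X_1(t)=\Big(\int_{-\infty}^t\exp\Big(-\int_s^t\big(1+\eps^{-1}\xi_1^\eps(s')\big)ds'\Big)ds\Big)^{-1}.$$
Its law $\nu^\eps$ has bounded support. For $\eps=0$, the stationary law $\nu^0$ has density proportional to $\varpi(y_1)=\exp(2y_1-2e^{y_1})$ in the variable $y_1$. So $\nu^\eps\ne\nu^0$.

By Baire's theorem, some bounded Lipschitz function $b(x_1)$ has $\int b\,d\nu^{1/j}\ne\int b\,d\nu^0$ for all $j\ge5$. After an affine change of $b$, we may assume that $|b|\le1$, that $\int b\,d\nu^0=0$, and that $\int b\,d\nu^\eps<0$ for infinitely many $\eps=1/j$. Define
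$$f_2=b(x_1)+2+\br{y_2}^{-1/2}-x_2,\qquad H=I,\qquad M=(0,2),\qquad\Phi=\frac1{1+x_2},$$
where $\br{y_2}^{-1/2}=0$ at $x_2=0$. Thus species 2 is a pest that must be kept rare but alive. Assumption \ref{A1} is clear. Assumption \ref{A2} holds with $\mathbf p=(1,1)$, because an absent species has growth rate at least $1$ when $u=0$.

\emph{The diffusion has $\rho^*<1$.}
Let $\phi(y_1)$ satisfy $\phi'=-2\varpi^{-1}\int_{-\infty}^{y_1}b\,\varpi$. Then $\phi'$ is bounded and $\op_u\phi=-b$. So $s=y_2+\phi(y_1)$ satisfies $\op_us\ge\br{y_2}^{-1/2}-x_2$. Let $\Gamma$ be smooth and nonincreasing, with $\Gamma(s)=s^2$ for $s\le-1$ and $\Gamma(s)=0$ for $s\ge0$. Since $|\Gamma'(s)+2y_2^-|\le C\br{y_1}$ and $y_2^-x_2\le1$,
$$\op_u\Gamma(s)\le-2y_2^-\br{y_2}^{-1/2}+C\br{y_1}(1+x_2).$$
Under every $\pi\in\G(0)$, $x_1$ has law $\nu^0$. Lemma \ref{lm1} therefore bounds $\int y_2^-\br{y_2}^{-1/2}d\pi$ uniformly. Hence $x_2$ is bounded below by a fixed positive number with $\pi$-probability at least $1/2$, and $\rho^*<1$.

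\emph{The wideband system has $\rho^\eps=1$ whenever $\eps\le1/5$ and $\int b\,d\nu^\eps=-2c<0$.}
Take $X_1$ stationary; by conditioning, this is allowed in the definition of $\rho^\eps$. The half-line $y_2\le\bar y:=\log(4+1/\eps)$ is invariant under every strategy. Let $Z$ solve the equation for $y_2$ with $u_2\equiv2$ and $Z(0)=\bar y$. We claim that $Z(t)\to-\infty$ a.s.

Choose $K$ such that $\br z^{-1/2}\le c$ for $z\le-K$. The process $S(t)=\int_0^t(b(X_1)+c+\xi_2^\eps/\eps)\,ds$ tends to $-\infty$ a.s. For large $L$, the event
$$\big\{\xi_2^\eps=-1\text{ on }[0,L],\quad\sup_{t\ge L}(S(t)-S(L))\le L\big\}$$
has positive probability, because the conditional law of the supremum given the first condition does not depend on $L$. On this event $Z(L)\le\bar y-3L$. If $\bar y-2L<-K$, then $Z(t)\le Z(L)+S(t)-S(L)<-K$ for all $t\ge L$. By ergodicity, a time shift of this event occurs a.s. The claim follows by comparison of solutions.

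Given $K',\delta>0$, choose $T$ with $\PP\{Z(T)>-K'\}<\delta$. Since the speed is bounded, there is $R\ge1$ with $Z>-R$ on $[0,T]$ surely. Use a Lipschitz policy with $u_2=2$ for $y_2\ge-R$ and $u_2=0$ for $y_2\le-R-1$, and start at $y_2=\bar y$. Below $-R-1$ we have $\dot Y_2^\eps\ge\frac12+\xi_2^\eps/\eps$. So $Y_2^\eps$ is bounded below by a finite stationary process, and the trajectory is persistent. By comparison, $Y_2^\eps(t+T)$ is at most the value of $Z(T)$ computed in the environment shifted by $t$. By the ergodic theorem, the long-run fraction of time with $Y_2^\eps>-K'$ is at most $\delta$. Thus $\rho^\eps\ge(1-\delta)/(1+e^{-K'})$, and so $\rho^\eps=1$. \qed

\section{Concluding Remarks}\label{sec:rem}
The results describe the largest yield compatible with coexistence in any dimension, and they justify using the diffusion model to design policies for the wideband model. Several questions remain.
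\begin{itemize}
\item[(a)] In Proposition \ref{prop4}, one capacity is zero and one growth rate is continuous but not Lipschitz at the boundary. We do not know whether exceptional parameters occur for Lotka-Volterra systems with $n\ge3$.
\item[(b)] Theorem \ref{thm2}(ii) requires that every species can be influenced, although the capacities may be arbitrarily small. For general $H$ we have convergence if $\varrho(0+)=\varrho(0)$ or if $\rho_\partial\le\rho^*$.
\item[(c)] The rate in Theorem \ref{thm2} is one-sided, and we make no claim that it is sharp. The exponential decline in Theorem \ref{thm1}(iii) is proved only for the diffusion.
\end{itemize}

\appendix
\section{Appendix}\label{sec:apd}

\begin{proof}[Proof of Lemma \ref{lm1}]
Let $\pi\in\G(1)$. Suppose that $F\in C^2$ tends to $\infty$ at infinity and that $(\op_u+d\cdot\nabla)F\le\zeta$ with $\int\zeta^+d\pi<\infty$. Take smooth concave functions $\vartheta_j$, constant near $+\infty$, with $0\le\vartheta_j'\uparrow1$. Then $\vartheta_j(F)$ is constant outside a compact set. So \eqref{e-stat} and concavity give $0\le\int\vartheta_j'(F)\zeta\,d\pi$. Letting $j\to\infty$ yields $\int\zeta\,d\pi\ge0$.

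By \eqref{e-basic}, this applies to $F=\Lambda^m+\br y$ with $m\ge1$ and $\zeta=C-c\Lambda^{m+1}$, which bounds the moments. For boundary measures, use $F=\Lambda^m$ in the variable $x$.

If $\phi$ has bounded first and second derivatives, multiply it by a standard cutoff at radius $R$. The first two derivatives stay bounded uniformly in $R$, and the drift is bounded by $C\Lambda$. Dominated convergence completes the proof of (a). In particular, $\int\op_u\br y\,d\pi=0$ for $\pi\in\G(0)$. Part (b) follows by applying the first paragraph to $F+(C+1)\br y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm2}]
We have $\op_u\Lambda\le C-c\Lambda^2$, which excludes explosion. The martingale part $N$ of $\Lambda(Y(t))$ has quadratic variation $[N]_T\le C\int_0^T\Lambda^2dt$. For every $s>0$, $\sup_T(N_T-s[N]_T)<\infty$ a.s. Taking $s$ small gives
$$\Lambda(Y(T))+\frac c2\int_0^T\Lambda^2dt\le CT+O(1)\quad\text{a.s.},$$
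which proves the first claim.

For $\eps\ge0$, the Dynkin martingale of each compactly supported test function is $o(T)$ a.s. A countable family of test functions suffices, by separability. On the event of persistence, the empirical measures of $(Y^\eps,\xi^\eps,u)$, or of $(Y,u)$ if $\eps=0$, are tight. Hence a.s. on this event all their limit points belong to $\G^\eps$, respectively $\G(0)$. The integrals of $\Phi$ converge along with them. For $\eps=0$ this follows from the first claim, and for $\eps>0$ from the boundedness of $\Lambda$ along the trajectory.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm3}]
Let $\Upsilon_0=K\log\Lambda-\mathbf p\cdot y$. For large $K$, we have $c|y|-C\le\Upsilon_0\le C\br y$. The function $\zeta=\op_0\Upsilon_0$ is continuous on $\R^n_+$ and satisfies $-C\Lambda\le\zeta\le C-\Lambda$.

Let $\mu$ be a boundary measure carried by $\{u=0\}$. A cutoff in $\Lambda$ gives $\int\op_0\log\Lambda\,d\mu=0$. Hence $\int\zeta\,d\mu=-\mathbf p\cdot\lambda(\mu)<0$. By Lemma \ref{lm1}(a), these measures form a weakly compact set on which $\zeta$ is uniformly integrable. So there is $j>0$ such that $\zeta_j=\max(\zeta,-j)$ has negative integral against each of them.

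Let $E=\partial\R^n_+\cup\{\infty\}$ be the one-point compactification. Then $\zeta_j\in C(E)$ and $\zeta_j(\infty)=-j$. We claim that $\zeta_j+\op_0\phi<0$ on $E$ for some $\phi$ that is smooth and compactly supported in $x$. Otherwise, the Hahn-Banach theorem gives a probability measure $\mu$ on $E$ with $\int(\zeta_j+\op_0\phi)\,d\mu\ge0$ for all such $\phi$. Then $\int\op_0\phi\,d\mu=0$ for all $\phi$, and $\int\zeta_j\,d\mu\ge0$. But such a $\mu$ is a mixture of $\delta_\infty$ and a boundary measure carried by $\{u=0\}$, so $\int\zeta_j\,d\mu<0$. This contradiction proves the claim.

Thus $\op_0(\Upsilon_0+\phi)$ is continuous on $\R^n_+$, negative on the boundary, and at most $-\Lambda/2$ for large $\Lambda$. It is therefore at most $-c\Lambda$ outside a compact subset of $(0,\infty)^n$. A multiple of $\Upsilon_0+\phi$, plus a constant, has all the required properties.
\end{proof}

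\end{document}
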